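# Maximal orders among semigroup algebras of submonoids of polycyclic-by-finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a submonoid that generates a polycyclic-by-finite group $G$, and let $K$ be a field. Suppose that $K[S]$ is Noetherian, or that $G$ is abelian-by-finite, or that $G$ is torsion-free. We prove that $K[S]$ is a prime maximal order if and only if $S$ is a maximal order and $G$ is dihedral-free with no nontrivial finite normal subgroup. The invariance condition on minimal primes that appears in the theorems of Goffa, Jespers and Okniński holds automatically, which answers their question. When none of the three hypotheses holds, the criterion is still necessary. It need not be sufficient, and the answer can then depend on the characteristic of $K$.

## 1. Introduction

Throughout, $K$ is a field, $S$ is a submonoid of a polycyclic-by-finite group, and $G$ is the subgroup generated by $S$.

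The monoid $S$ is an *order* if $G=SS^{-1}=S^{-1}S$. It is a *maximal order* if, in addition, there is no monoid $S\subsetneq S'\subseteq G$ with $aS'b\subseteq S$ for some $a,b\in G$. A ring $R$ is a *prime maximal order* if it is prime Goldie, with quotient ring $Q$, and there is no ring $R\subsetneq R'\subseteq Q$ with $aR'b\subseteq R$ for some units $a,b$ of $Q$.

We write $\Delta=\Delta(G)$ for the subgroup of elements with finitely many conjugates. Its torsion subgroup $\Delta^+(G)$ is the largest finite normal subgroup of $G$. The group $G$ is *dihedral-free* if every infinite dihedral subgroup has a normalizer of infinite index.

We compare two conditions.

* **(I)** $K[S]$ is a prime maximal order.
* **(II)** $S$ is a maximal order, $\Delta^+(G)=1$, and $G$ is dihedral-free.

### Previous results

Brown [3] proved that (I) and (II) are equivalent when $S=G$.

By work of Chin and Quinn and of Jespers and Okniński (see [8]), $K[S]$ is Noetherian if and only if $S$ has the ascending chain condition (ACC) on right ideals. In that case $G$ has normal subgroups $F$ and $N$ with

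$$F\subseteq S\cap N,\qquad N/F\text{ abelian},\qquad G/N\text{ finite}.\tag{1}$$

The known criteria involve a further condition.

* **(Inv)** For every minimal prime ideal $P$ of $S$, the set $P\cap N$ is invariant under conjugation by $G$.

For Noetherian $K[S]$ with $G$ abelian-by-finite, Goffa, Jespers and Okniński [5, Theorem 2.4] proved that (I) is equivalent to (II) together with (Inv). This extended the torsion-free case treated in [7].

In [6, Theorem 2.2] they proved that (I) and (II) are equivalent for Noetherian $K[S]$ and any polycyclic-by-finite $G$, *provided that* (Inv) holds. At the end of [6] they leave open whether (Inv) is necessary in general and whether it is redundant. They also note that no monoid was known to satisfy (II) but not (I).

The results without a Noetherian hypothesis that I know concern special classes, such as commutative monoids (see [4]) and Krull orders in torsion-free nilpotent groups [9].

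### New results

**Theorem A.** *Condition* (I) *always implies* (II). *Conversely,* (II) *implies* (I) *in each of the following cases:*

* (a) *$S$ has ACC on right ideals;*
* (b) *$G$ is abelian-by-finite;*
* (c) *$G$ is torsion-free.*

*In particular, $K[S]$ is a prime Noetherian maximal order if and only if $S$ has ACC on right ideals and* (II) *holds.*

Case (a) removes both the abelian-by-finite hypothesis and (Inv) from the main theorem of [5], and it removes (Inv) from that of [6]. Cases (b) and (c) require neither a chain condition nor finite generation of $S$.

**Theorem B.** *Every maximal order $S$ with ACC on right ideals satisfies* (Inv), *for all $F$ and $N$ as in* (1).

**Theorem C.** *There are submonoids $S_1$ and $S_2$ of polycyclic groups, both satisfying* (II), *such that:*

1. *$K[S_1]$ is a prime maximal order if and only if $\operatorname{char}K\ne2$;*
2. *$K[S_2]$ is not a prime maximal order for any field $K$.*

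Thus the hypotheses (a), (b), (c) cannot all be dropped. For arbitrary $S$, no criterion independent of $K$ can characterize (I).

The proofs in [5, 6] localize at minimal primes. We instead adapt the classical commutative argument with contents and Gauss's lemma.

## 2. Preliminaries

We use the following published results about polycyclic-by-finite groups $G$ and about orders.

* **(R1)** $K[G]$ is Noetherian. It is prime if and only if $\Delta^+(G)=1$. In that case $\Delta$ is free abelian of finite rank, and $C_G(\Delta)$ has finite index [11].
* **(R2)** If $N\le G$ is torsion-free, then $K[N]$ is a domain [12, Theorem 37.5].
* **(R3)** If $\Delta^+(G)=1$ and $G$ is dihedral-free, then $K[G]$ is a prime maximal order [3, Theorem F].
* **(R4)** If $S$ has ACC on right ideals and $\Delta^+(G)=1$, then $K[P]$ is a prime ideal of $K[S]$ for every minimal prime ideal $P$ of $S$ [5, Theorem 1.1].
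* **(R5)** A prime Goldie ring $R$ with quotient ring $Q$ is a maximal order if and only if $O_l(I)=O_r(I)=R$ for every nonzero ideal $I$. Here $O_l(I)=\{q\in Q:qI\subseteq I\}$, and $O_r(I)$ is defined symmetrically [10, §5.1].

For $X\subseteq G$, we write $K[X]$ for the linear span of $X$. Ideals of $S$ are two-sided and nonempty. If $S$ is an order and $Y\subseteq G$ is finite, there are $c,d\in S$ with $cY\subseteq S$ and $Yd\subseteq S$.

### Divisorial ideals

Let $S$ be a maximal order. We recall the ideal theory of Asano and Murata [1], with enough detail to show that no chain condition is used.

A *biset* is a nonempty set $X\subseteq G$ with $SXS=X$. For bisets $X$ and $Y$,

$$XY\subseteq S\ \Longrightarrow\ YX\subseteq S.\tag{2}$$

Indeed, the monoid $O=\{g:gY\subseteq Y\}$ contains $S$ and $YX$. It satisfies $xOy\subseteq S$ for $x\in X$ and $y\in Y$, so $O=S$.

We may therefore define
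$$X^{-1}=\{g:gX\subseteq S\}=\{g:Xg\subseteq S\}.$$
From now on, $X^{-1}$ has this meaning for every biset $X$. Call $X$ *fractional* if $X^{-1}\ne\emptyset$. Inverses, finite products and finite unions of fractional bisets are fractional. For fractional $X$, maximality gives

$$\{g:gX\subseteq X\}=\{g:Xg\subseteq X\}=S.\tag{3}$$

Put $X^*=(X^{-1})^{-1}\supseteq X$, and call $X$ *divisorial* if $X=X^*$. The definitions and (3) give
$$(XY)^*=(X^*Y^*)^*,\qquad (X^{-1}X)^*=(XX^{-1})^*=S.$$

So the divisorial bisets form a group $D(S)$, with product $(XY)^*$ and identity $S$. It is ordered by inclusion, and each nonempty family that is bounded above has supremum $(\bigcup X_i)^*$. Hence $D(S)$ is a conditionally complete lattice-ordered group. By Iwasawa's theorem [2, Chapter XIII], it is abelian.

**Lemma 2.1.** *If $P$ is maximal among the proper divisorial ideals of $S$, then $P$ is a minimal prime ideal.*

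*Proof.* If ideals $X$ and $Y$ strictly contain $P$, then $X^*=Y^*=S$. Thus $(XY)^*=S$ and $XY\not\subseteq P$. So $P$ is prime.

Suppose that $P'\subsetneq P$ is prime. The set $P'P^{-1}$ is an ideal and $(P'P^{-1})P\subseteq P'$. Hence $P'P^{-1}\subseteq P'$. By (3), $P^{-1}\subseteq S$, so $P=P^*=S$, a contradiction. ∎

## 3. A Gauss lemma

In this section $S$ is a maximal order. For a divisorial ideal $E\subseteq S$, put
$$r(E)=\{w\in S:wSw\subseteq E\}.$$

**Lemma 3.1.** *The set $r(E)$ is a divisorial ideal containing $E$. If $r(E)=S$, then $E=S$.*

*Proof.* Only divisoriality needs an argument. In an abelian lattice-ordered group, written additively,
$$(2x\vee2y)+(x\vee y)=3(x\vee y).$$
Hence $2x\vee2y=2(x\vee y)\ge x+y$.

Applied in $D(S)$, this shows that $XY\subseteq E$ whenever $X,Y$ are ideals with $X^2,Y^2\subseteq E$. Taking $X$ and $Y$ to be generated by single elements of $r(E)$ gives $r(E)^2\subseteq E$. Therefore $(r(E)^*)^2\subseteq E^*=E$, and so $r(E)^*\subseteq r(E)$. ∎

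The *content* of $0\ne\alpha\in K[G]$ is the biset $\operatorname{ct}(\alpha)=S\operatorname{supp}(\alpha)S$.

**Proposition 3.2.** *Let $N$ be a torsion-free normal subgroup of $G$. Let $\beta,\alpha\in K[G]$ be nonzero with fractional contents, and suppose that at least one of them is supported in a single coset of $N$. If $C$ is divisorial and $\beta S\alpha\subseteq K[C]$, then*
$$\operatorname{ct}(\beta)\operatorname{ct}(\alpha)\subseteq C.$$

*Proof.* We use induction on $|\operatorname{supp}\beta|+|\operatorname{supp}\alpha|$, for all $C$ simultaneously. Put
$$X=\operatorname{ct}(\beta),\qquad Y=\operatorname{ct}(\alpha),\qquad E=S\cap(X^{-1}CY^{-1})^*.$$
Then $E$ is a divisorial ideal.

Fix $x\in X^{-1}$, $y\in Y^{-1}$ and $u\in S$. The elements $\beta'=x\beta$ and $\alpha'=\alpha y$ lie in $K[S]$, and $\beta'S\alpha'\subseteq K[E]$. One of them is supported in a coset of $N$. It is regular in $K[G]$, by (R2) and because $K[G]$ is free over $K[N]$. Hence $0\ne\beta'u\alpha'\in K[E]$. So there are $g_0\in\operatorname{supp}\beta'$ and $h_0\in\operatorname{supp}\alpha'$ with $g_0uh_0\in E$.

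*Step 1: $guh_0\in r(E)$ for every $g\in\operatorname{supp}\beta'$.*

We may assume that $g\ne g_0$. Delete the term at $g_0uh_0$ from $\beta'uh_0$, and call the result $\beta''$. Then $\beta''S\alpha'\subseteq K[E]$. Translating and deleting terms preserve the coset hypothesis, so induction applies and gives $(guh_0)Sh_0\subseteq E$. For $w=guh_0$ we obtain $wSw\subseteq wSh_0\subseteq E$.

*Step 2: $guh\in r(r(E))$ for all $g\in\operatorname{supp}\beta'$ and $h\in\operatorname{supp}\alpha'$.*

We may assume that $h\ne h_0$. Delete the term at $guh_0$ from $gu\alpha'$, and call the result $\alpha''$. By Step 1, $\beta'S\alpha''\subseteq K[r(E)]$. Since $r(E)$ is divisorial, induction gives $gS(guh)\subseteq r(E)$. For $w=guh$ we obtain $wSw\subseteq gSw\subseteq r(E)$.

If both supports are singletons, neither step uses the induction hypothesis, so the base case is included.

Now let $x$, $y$ and $u$ vary. Step 2 gives $X^{-1}XYY^{-1}\subseteq r(r(E))$. Taking divisorial closures yields $r(r(E))=S$, so $E=S$. Thus $S\subseteq(X^{-1}CY^{-1})^*$. In $D(S)$ this says that $(XY)^*\subseteq C$. ∎

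## 4. Convexity and boundedness

In this section $S$ is a maximal order and $\Delta^+(G)=1$. We identify a coset $\Delta g$ with the lattice $\Delta\subseteq\Delta\otimes\mathbb R$ by $\delta g\mapsto\delta$. Convex hulls do not depend on the choice of $g$, and multiplication by a fixed element of $G$ is an affine map between cosets.

Suppose that $\beta$ and $\alpha$ are nonzero and each is supported in one coset of $\Delta$. The Newton polytope of a product of Laurent polynomials is the sum of their Newton polytopes. Hence

$$\operatorname{conv}\operatorname{supp}(\beta\alpha)=\operatorname{conv}(\operatorname{supp}\beta\cdot\operatorname{supp}\alpha).\tag{4}$$

**Lemma 4.1.** *If $g\in G$ lies in the convex hull of $S\cap\Delta g$, then $g\in S$. Consequently, if $\beta$ and $\alpha$ are each supported in one coset of $\Delta$ and $\beta\alpha\in K[S]$, then $\operatorname{supp}\beta\cdot\operatorname{supp}\alpha\subseteq S$.*

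*Proof.* The convex combination can be taken rational. So there are $\delta_1,\dots,\delta_m\in\Delta$, with repetitions allowed, such that $\delta_ig\in S$ and $\delta_1\cdots\delta_m=1$.

Let $S'$ be the monoid generated by $S$ and $g$, and consider
$$w=s_0gs_1\cdots gs_n\in S',\qquad s_j\in S.$$
Let $p_j$ be the prefix preceding the $j$-th displayed $g$. Replacing that $g$ by $\varepsilon_jg$ for each $j$, where $\varepsilon_j\in\Delta$, changes $w$ into
$$\Big(\prod_jp_j\varepsilon_jp_j^{-1}\Big)w.$$

Sort the indices $j$ by the coset $p_jC_G(\Delta)$. Split each class into blocks of size $m$, with fewer than $m$ indices left over. In each block use the values $\delta_1,\dots,\delta_m$ for the $\varepsilon_j$. At the leftover indices use $\delta_1$.

The new word lies in $S$, and each block contributes $1$ to the product. So $\varepsilon w\in S$, where $\varepsilon$ is a product of at most $(m-1)[G:C_G(\Delta)]$ conjugates of $\delta_1$. There are only finitely many such $\varepsilon$. Hence $cS'\subseteq S$ for some $c\in S$, and maximality gives $g\in S$.

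The last assertion follows from (4). ∎

The next proof uses Passman's $\Delta$-method. It also uses B. H. Neumann's lemma that a group is not a finite union of cosets of subgroups of infinite index [11, §4.2].

**Lemma 4.2.** *If $q,\alpha\in K[G]$ are nonzero and $qS\alpha\subseteq K[S]$, then $\operatorname{ct}(q)$ is fractional.*

*Proof.* Let $Z$ be the set of $u\in G$ such that $guh=g'uh'$ for some $g,g'\in\operatorname{supp}q$ and $h,h'\in\operatorname{supp}\alpha$ with $g^{-1}g'\notin\Delta$. This equation says that
$$u^{-1}(g^{-1}g')u=hh'^{-1}.$$
Hence $Z=\bigcup_{i=1}^mH_iu_i$ for some $m\geq 0$, where the $H_i$ are centralizers of infinite index.

Write $q=\sum q_k$ and $\alpha=\sum\alpha_l$ according to the cosets of $\Delta$. If $u\in S\setminus Z$, the products $q_ku\alpha_l$ have pairwise disjoint supports, so each lies in $K[S]$. By Lemma 4.1,

$$\operatorname{supp}(q)\,u\,\operatorname{supp}(\alpha)\subseteq S\qquad(u\in S\setminus Z).\tag{5}$$

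By Neumann's lemma, we can successively choose $f_0,\dots,f_m\in G$ such that $f_j^{-1}f_k\notin u_i^{-1}H_iu_i$ for all $i$ and all $j\ne k$. After a common left multiplication, we may assume that every $f_j$ lies in $S$. Fix $h\in\operatorname{supp}\alpha$, and choose $b\in\bigcap_jf_jhS$.

Let $u\in S$. Each coset $H_iu_i$ contains at most one of $uf_0,\dots,uf_m$, so $uf_j\notin Z$ for some $j$. By (5),
$$\operatorname{supp}(q)\,ub\subseteq\operatorname{supp}(q)\,uf_jhS\subseteq S.$$
Thus $\operatorname{ct}(q)b\subseteq S$. ∎

## 5. The invariance condition is automatic

For the case $C=S$ of the next proposition, compare [7, Lemma 2.1].

**Proposition 5.1.** *Let $S$ be a maximal order, and let $A$ be an abelian normal subgroup of finite index in $G$. Then $C\cap A$ is $G$-invariant for every divisorial $C$.*

*Proof.* Let $m=[G:A]$. The image of $S$ generates the finite group $G/A$, so it equals $G/A$. Choose a transversal $s_1,\dots,s_m$ in $S$, and put $c=\prod_is_i^m\in S\cap A$.

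Let $\delta\in C\cap A$. Its conjugates are the elements $\delta_i=s_i\delta s_i^{-1}$, so $X=S\{\delta_1,\dots,\delta_m\}$ is a biset. If $n_i\ge0$ and $\sum n_i=n\ge1$, then
$$\Big(\prod_i\delta_i^{n_i}\Big)c=\prod_i\big(s_i\delta^{n_i}s_i^{m-1}\big)\in C^n.$$
With $J=ScS$, this gives $X^nJ\subseteq C^n$ for all $n\ge1$. In particular $C^{-1}XJ\subseteq S$, so $X$ is fractional by (2).

Put $Y=C^{-1}X$. Since $D(S)$ is abelian,
$$(Y^nJ)^*=\big((C^{-1})^nX^nJ\big)^*\subseteq S.$$
So the monoid $S'=S\cup Y\cup Y^2\cup\cdots$ satisfies $S'c\subseteq S$. By maximality $Y\subseteq S$, that is, $X\subseteq C^*=C$. ∎

**Proof of Theorem B.** Every ideal of $S$ and every overmonoid of $S$ in $G$ is a union of cosets of $F$. We may therefore factor out $F$ and assume that $N$ is abelian. By Proposition 5.1, it suffices to show that each minimal prime $P$ is divisorial.

A power $\delta$ of any element of $P$ lies in $P\cap N$. All conjugates of $\delta$ lie in $S$, by Proposition 5.1 with $C=S$. Their product $w$ is a central element of $G$ lying in $P$. So $P$ contains the divisorial ideal $wS$.

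By ACC, we can choose $C$ maximal among the divisorial ideals contained in $P$, and then a maximal proper divisorial ideal $P_0\supseteq C$. The divisorial ideal $C_1=(CP_0^{-1})^*$ strictly contains $C$, so $C_1\not\subseteq P$. Since $C_1P_0\subseteq C\subseteq P$, it follows that $P_0\subseteq P$. By Lemma 2.1, $P_0$ is prime. Hence $P=P_0$. ∎

## 6. Proof of Theorem A: sufficiency

Assume (II). The algebra $K[S]$ is an order in the simple Artinian quotient ring $Q$ of $K[G]$, so it is prime Goldie.

Let $I$ be a nonzero ideal of $K[S]$, and put
$$T=O_l(I),\qquad Y=\bigcup_{\alpha\in I}\operatorname{supp}\alpha.$$
Then $Y$ is an ideal of $S$. By (R5) and symmetry, it suffices to prove that $T=K[S]$.

**Lemma 6.1.** *Under* (II) *alone, the following hold.*

1. *$T\subseteq K[G]$.*
2. *Every nonzero element of $T$ has fractional content.*
3. *If $q\in T$ is supported in one coset of a torsion-free normal subgroup, then $q\in K[S]$.*

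*Proof.* For $s\in S$, the right ideals $s^{-n}IK[G]$ form an ascending chain. Since $K[G]$ is Noetherian, $s^{-1}IK[G]=IK[G]$. Thus $IK[G]$ is a two-sided ideal. By (R3) and (R5), $T\subseteq O_l(IK[G])=K[G]$.

If $q\in T$ and $\alpha\in I$ are nonzero, then $qS\alpha\subseteq I\subseteq K[Y^*]\subseteq K[S]$. Lemma 4.2 gives part 2.

In part 3, Proposition 3.2 gives $\operatorname{ct}(q)\operatorname{ct}(\alpha)\subseteq Y^*$ for every nonzero $\alpha\in I$. Hence $\operatorname{ct}(q)Y\subseteq Y^*$. Cancelling in $D(S)$ gives $\operatorname{ct}(q)\subseteq S$. ∎

### Case (c): $G$ is torsion-free

Apply Lemma 6.1(3) to the subgroup $G$ itself.

### Case (a): $S$ has ACC on right ideals

Suppose that $q\in T\setminus K[S]$. Put
$$M=K[S]+K[S]qK[S],\qquad X=S\cup\operatorname{ct}(q).$$
By Lemma 6.1, $X$ is fractional. Since $X\supsetneq S$, the set $X^{-1}$ is a proper divisorial ideal. Choose a maximal proper divisorial ideal $P\supseteq X^{-1}$. By Lemma 2.1 and (R4), $K[P]$ is prime.

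Both $K[X^{-1}]M$ and $IK[Y^{-1}]$ are ideals of $K[S]$. Since $MI\subseteq I$,
$$\big(K[X^{-1}]M\big)\big(IK[Y^{-1}]\big)\subseteq K[X^{-1}YY^{-1}]\subseteq K[X^{-1}]\subseteq K[P].$$
One of the two factors therefore lies in $K[P]$. Taking supports, we get $X^{-1}X\subseteq P$ or $YY^{-1}\subseteq P$. Both sets have divisorial closure $S$, which is a contradiction.

### Case (b): $G$ is abelian-by-finite

Here $\Delta$ has finite index and $C_G(\Delta)=\Delta$. So the finite group $\overline G=G/\Delta$ acts faithfully on $\Delta$. We write $\tau(a)=gag^{-1}$ for $g\in\tau\in\overline G$.

The monoid $B=S\cap\Delta$ is $G$-invariant, by Proposition 5.1. It also generates $\Delta$ as a group. Indeed, given $\delta\in\Delta$, choose $s\in S$ with $\delta s\in S$. Then $s^m$ and $\delta s^m$ lie in $B$ for $m=|\overline G|$.

**Lemma 6.2.** *Let $1\ne\rho\in\overline G$, and let $\gamma\in K[G]$ be supported in one coset of $\Delta$. If $(a-\rho(a))\gamma\in K[S]$ for every $a\in B$, then $\gamma\in K[S]$.*

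*Proof.* Define an endomorphism of $\Delta$ by $\partial(a)=\rho(a)a^{-1}$. The set $B'=\{a\in B:\partial(a)\ne1\}$ is nonempty and $\rho$-invariant. We first show that

$$\delta\in\Delta,\quad B'\delta\subseteq B\quad\Longrightarrow\quad\delta\in B.\tag{6}$$

Take a $\langle\rho\rangle$-orbit in $B'$. The values of $\partial$ on this orbit are nontrivial and have product $1$. Since $\Delta$ is torsion-free, they cannot all have the form $\partial(\delta)^{-n}$ with $n\ge0$. So some $c\in B'$ satisfies $\partial(c\delta^n)\ne1$ for all $n\ge0$. By induction, $c\delta^n\in B'$ for all $n\ge0$.

Conjugating, we get $\tau(c)\tau(\delta)^n\in B$ for all $\tau$ and all $n\ge0$. Let $B_1$ be the monoid generated by the conjugates of $\delta$. Then $SB_1$ is a monoid, and $SB_1\prod_\tau\tau(c)\subseteq S$. Maximality gives $\delta\in S$, which proves (6). By conjugation, (6) also holds with any $\tau(B')$ in place of $B'$.

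The product set $W=\prod_{\tau\in\overline G}\tau(B')\subseteq B$ is $G$-invariant. Hence
$$S'=\{x\in G:W^nx\subseteq S\text{ for some }n\ge1\}$$
is a monoid containing $S$. Repeated use of (6) gives $S'\cap\Delta=B$.

Let $s_1,\dots,s_m\in S$ be a transversal for $\Delta$. For each $x\in S'$, some $xs_i$ lies in $S'\cap\Delta=B$. So $S'\subseteq\bigcup_iBs_i^{-1}$, and $S'd\subseteq S$ for some $d\in S$. Thus $S'=S$.

Finally, let $g\in\operatorname{supp}\gamma$. Lemma 4.1 gives $B'g\subseteq S$. Hence $Wg\subseteq S$, and $g\in S'=S$. ∎

Now let $q\in T$, and write $q=\sum_{\sigma\in\overline G}q_\sigma$ according to the cosets of $\Delta$. For $a\in B$ and $\tau\in\overline G$, the map
$$x\longmapsto xa-\tau(a)x$$
preserves $T$. It multiplies the $\sigma$-component of $x$ on the left by $\sigma(a)-\tau(a)$, and so it kills the $\tau$-component.

Fix $\sigma$, and compose one such map for each $\tau\ne\sigma$. We obtain
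$$\Big(\prod_{\tau\ne\sigma}\big(\sigma(a_\tau)-\tau(a_\tau)\big)\Big)q_\sigma\in T\qquad\text{for all choices of }a_\tau\in B.$$
These elements lie in $K[S]$, by Lemma 6.1(3).

Each factor has the form $b-\tau\sigma^{-1}(b)$, where $b=\sigma(a_\tau)$ ranges over $B$ independently of the other factors. Lemma 6.2 removes the factors one at a time. Hence $q_\sigma\in K[S]$ for every $\sigma$, and $T=K[S]$. ∎

## 7. Proof of Theorem A: necessity

Assume (I). If $sS\cap tS=\emptyset$ for some $s,t\in S$, then the sum $\sum_{n\ge0}s^ntK[S]$ is direct. This contradicts the Goldie condition. By symmetry, $S$ is an order.

The localization $K[G]$ is prime, so $\Delta^+(G)=1$. If $S\subseteq S'\subseteq G$ is a monoid with $aS'b\subseteq S$, then $aK[S']b\subseteq K[S]$, so $S'=S$. Thus $S$ is a maximal order.

It remains to show that $G$ is dihedral-free. This follows at once from the next two lemmas, in which $Q$ denotes the quotient ring of $K[G]$.

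**Lemma 7.1.** *Assume* (I). *Let $\zeta\in K[\Delta]$ be nonzero and central in $K[G]$. If $K[G]\subseteq\Lambda\subseteq Q$ is a ring with $\zeta\Lambda\subseteq K[G]$, then $\Lambda=K[G]$.*

*Proof.* The finite set $\Pi=\operatorname{supp}\zeta$ is $G$-invariant, so $\Pi S=S\Pi$. It follows that
$$R'=\{\lambda\in\Lambda:\zeta^n\lambda\in K[\Pi^nS]\text{ for some }n\ge1\}$$
is a ring containing $K[S]$. Choose $c\in S$ with $c\Pi\subseteq S$. We claim that $c\zeta R'\subseteq K[S]$.

Let $\lambda\in R'$, with $n$ as in the definition. Let $\gamma$ be a nonzero component of $\zeta\lambda$ on a coset of $\Delta$. Then $\operatorname{supp}(\zeta^{n-1}\gamma)\subseteq\Pi^nY$ for some finite subset $Y\subseteq S$ of that coset. By (4), in additive notation,
$$(n-1)\operatorname{conv}\Pi+\operatorname{conv}\operatorname{supp}\gamma\subseteq n\operatorname{conv}\Pi+\operatorname{conv}Y.$$
Compact convex summands can be cancelled, as one sees from support functions. Hence $\operatorname{supp}\gamma\subseteq\operatorname{conv}(\Pi Y)$. Since $c\Pi Y\subseteq S$, Lemma 4.1 gives $c\gamma\in K[S]$. This proves the claim.

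The element $c\zeta$ is a unit of $Q$, so (I) gives $R'=K[S]$. For any $\lambda\in\Lambda$, we can choose $s\in S$ with $\operatorname{supp}(\zeta\lambda)s\subseteq\Pi S$. Then $\lambda s\in R'=K[S]$, and so $\lambda\in K[G]$. ∎

**Lemma 7.2.** *If $\Delta^+(G)=1$ and $G$ is not dihedral-free, then there are a nonzero $\zeta\in K[\Delta]$, central in $K[G]$, and a ring $K[G]\subsetneq\Lambda\subseteq Q$ with $\zeta\Lambda\subseteq K[G]$.*

*Proof.* Let $D_0=\langle a_0\rangle\rtimes\langle k\rangle$ be infinite dihedral with normalizer of finite index. Then $a_0\in\Delta$. Let $L=\langle a\rangle$ be the maximal cyclic subgroup of $\Delta$ containing $a_0$. Put $D=L\langle k\rangle$ and $H=N_G(L)$. The group $D$ is infinite dihedral and is normalized by $N_G(D_0)\subseteq H$.

We claim that $D$ is normal in $H$. Let $\widetilde D/L=\Delta^+(H/L)$, a finite group containing $D/L$. The centralizer $C$ of $L$ in $\widetilde D$ is normal in $H$, and it contains $L$ as a central subgroup of finite index. By Schur's theorem, the torsion elements of $C$ form a finite subgroup containing $[C,C]$. This subgroup is normal in $H$, so it lies in $\Delta^+(G)=1$. Thus $C$ is infinite cyclic. Being normal in $H$, it lies in $\Delta$, and so $C=L$. Therefore $[\widetilde D:L]\le2$ and $\widetilde D=D$, which proves the claim.

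Consequently, the conjugates $D=D_1,\dots,D_r$ of $D$ correspond bijectively to the conjugates $L_i=\langle a_i\rangle$ of $L$. Write $\omega(D_i)$ for the augmentation ideal of $K[D_i]$, and put
$$J=\bigcap_i\omega(D_i)K[G],\qquad\zeta_i=(1-a_i)(1-a_i^{-1}),\qquad\zeta=\prod_i\zeta_i,\qquad\eta=\prod_{i\ge2}\zeta_i.$$
Then $J$ is a two-sided ideal of $K[G]$ containing the nonzero central element $\zeta$. So $\Lambda=O_l(J)$ satisfies $\zeta\Lambda\subseteq K[G]$. Also, $\eta$ commutes with $K[D]$.

Consider the Demazure-type element $e=(1-k)(1-a)^{-1}\in Q$. Since $kak=a^{-1}$ and $(1-a)^{-1}+(1-a^{-1})^{-1}=1$, we have
$$e(1-a)=1-k,\qquad e(1-k)=1-k.$$
The elements $1-a$ and $1-k$ generate $\omega(D)$ as a right ideal, so $e\,\omega(D)\subseteq\omega(D)$. Hence
$$\eta eJ\subseteq\eta\,\omega(D)K[G]\subseteq J,$$
and $\eta e\in\Lambda$.

Suppose that $\eta e\in K[G]$. Taking $\Delta$-components in $\eta e(1-a)=\eta-\eta k$ gives $\eta\in K[\Delta](1-a)$. But $a_i\notin L$ for $i\ge2$, so $\eta$ has nonzero image in the domain $K[\Delta/L]$. This contradiction shows that $\Lambda\ne K[G]$. ∎

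This completes the proof of Theorem A.

## 8. Proof of Theorem C

### The groups

For $d=1,2$, let $A=(\mathbb Z^2)^d$. Let $\Gamma=\langle k_1,\dots,k_d\rangle\cong(\mathbb Z/2)^d$, where $k_i$ negates the $i$-th summand of $A$.

Let $t$ and $z$ generate infinite cyclic groups. The element $t$ acts on each summand of $A$ by
$$\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
If $d=1$, then $z$ acts trivially on $A$ and on $\Gamma$. If $d=2$, then $z$ interchanges the two summands of $A$, and it interchanges $k_1$ and $k_2$. Put
$$H=\langle t\rangle\times(\Gamma\rtimes\langle z\rangle),\qquad G=A\rtimes H.$$
The polycyclic group $G$ acts on $A$ by affine maps, and $H$ is the stabilizer of $0$. Write $\tau_x\in G$ for translation by $x\in A$.

An element of $\Delta(G)$ centralizes a subgroup of finite index in $A$. Its linear part is therefore trivial, so it has the form $\tau_xz^{dn}$. It also commutes with a positive power of $t$, which forces $x=0$. Thus $\Delta(G)=\langle z^d\rangle$ is central and torsion-free, and $\Delta^+(G)=1$.

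The group $G$ is also dihedral-free. Otherwise, the infinite cyclic subgroup of index two in some dihedral subgroup would lie in $\Delta(G)$, and so would be central.

### The monoids

The symmetric operator $t$ has eigenvalues $\mu$ and $\mu^{-1}$, where $\mu=(3+\sqrt5)/2$. Write $x=x_++x_-$ for the corresponding orthogonal decomposition in $A\otimes\mathbb R$. Using the Euclidean norm, put
$$\varphi(x)=\log(1+|x_+|)-\log(1+|x_-|).$$
This function is Lipschitz, and it is invariant under $\Gamma$ and $z$. Moreover,
$$\varphi(tx)-\varphi(x)=\log\frac{1+\mu|x_+|}{1+|x_+|}+\log\frac{1+|x_-|}{1+\mu^{-1}|x_-|}.$$
Both terms lie in $[0,\log\mu]$, and they increase strictly with $|x_+|$ and $|x_-|$, respectively. If $0\ne x\in A$, then one of $|x_+|,|x_-|$ is at least $1/2$. So the sum has a positive lower bound on $A\setminus\{0\}$.

Fix a large constant $\ell$ and put $f=\lfloor\ell\varphi\rfloor$. Then
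$$f(0)=0,\qquad f(tx)\ge f(x)+1\quad(0\ne x\in A).$$

Let $\chi:G\to\mathbb Z$ be the homomorphism with $\chi(z)=1$ that vanishes on $A$, $t$ and $\Gamma$. Define
$$\kappa(g,x)=\chi(g)+f(gx)-f(x)\qquad(g\in G,\ x\in A).$$
Then
$$\kappa(gh,x)=\kappa(g,hx)+\kappa(h,x).$$
The function $\kappa(g,\cdot)$ is bounded for each of the generators above, and hence for every $g$. We can therefore define
$$v(g)=\min_{x\in A}\kappa(g,x),\qquad S=S_d=\{g\in G:v(g)\ge0\}.$$
We have $v(gh)\ge v(g)+v(h)$ and $v(zg)=v(gz)=v(g)+1$. So $S$ is a monoid and an order in $G$.

For all $x,y\in A$, there is an element $s_{y,x}\in S$ with

$$s_{y,x}\,x=y,\qquad\kappa(s_{y,x},x)=0,\qquad\kappa(s_{y,x},x')>0\quad(x'\ne x).\tag{7}$$

Indeed, take $s_{y,x}=\tau_yz^mt^n\tau_{-x}$ with $m=f(x)-f(y)$. The first two properties are immediate. For $x'\ne x$,
$$\kappa(s_{y,x},x')\ge v(\tau_y)+m+n+v(\tau_{-x}),$$
which is positive when $n$ is large.

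**Lemma 8.1.** *The monoid $S$ is a maximal order. Hence it satisfies* (II).

*Proof.* Let $S\subsetneq S'\subseteq G$ be a monoid. Choose $g\in S'$ and $x\in A$ with $\kappa(g,x)\le-1$. The element $h=s_{x,gx}\,g\in S'$ fixes $x$ and satisfies $\kappa(h,x)\le-1$. Thus $v(h^n)\le-n$ for all $n\ge1$.

An inclusion $aS'b\subseteq S$ would imply that $v\ge v(a^{-1})+v(b^{-1})$ on $S'$. So no such inclusion holds. ∎

### A matrix description

Put
$$R=K[S],\qquad H_0=\langle t\rangle\times\Gamma,\qquad\mathcal O=\bigoplus_{n\ge0}z^nK[H_0].$$
The elements $u_x=\tau_xz^{-f(x)}$, for $x\in A$, form a basis of $K[G]$ as a right $K[H]$-module. Writing
$$\gamma u_x=\sum_yu_y\gamma_{yx}$$
embeds $K[G]$ in the ring of column-finite $A\times A$ matrices over $K[H]$.

For $g\in G$, the only nonzero entry in column $x$ is $u_{gx}^{-1}gu_x$, and $\chi$ takes the value $\kappa(g,x)$ on it. Distinct elements $g$ give distinct elements $gu_x$, so no cancellation occurs within a column. Therefore, for $n\in\mathbb Z$,

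$$\gamma\in z^nR\iff\gamma_{yx}\in z^n\mathcal O\text{ for all }x,y\in A.\tag{8}$$

### When $R$ is not a maximal order

If $d=1$ and $\operatorname{char}K=2$, put $\varepsilon=1+k_1$. If $d=2$, put $\varepsilon=(1+k_1)(1-k_2)$, in any characteristic. In both cases
$$\varepsilon\ne0,\qquad(z\varepsilon z^{-1})\varepsilon=0.$$
Since $H_0$ is abelian and normalized by $z$, it follows that
$$\mathcal O'=\mathcal O+z^{-1}\varepsilon K[H_0]$$
is a ring. Hence
$$R'=\{\gamma\in K[G]:\gamma_{yx}\in\mathcal O'\text{ for all }x,y\}$$
is a ring. By (8), $R\subseteq R'\subseteq z^{-1}R$.

Consider $q=tz^{-1}\varepsilon$. For $x\ne0$ and $g\in\operatorname{supp}q$, we have
$$\kappa(g,x)=f(tx)-f(x)-1\ge0.$$
So every column of $q$ other than column $0$ has entries in $\mathcal O$. The only nonzero entry in column $0$ is $tz^{-1}\varepsilon\in\mathcal O'\setminus\mathcal O$. Thus $q\in R'\setminus R$, and $R$ is not a maximal order.

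### When $R$ is a maximal order

Let $d=1$ and $\operatorname{char}K\ne2$. Then $z$ is central, and $\mathcal O/z\mathcal O\cong K[H_0]$ is commutative and reduced. We claim that

$$\gamma\in R\setminus zR\ \Longrightarrow\ \gamma R\gamma\not\subseteq zR.\tag{9}$$

Choose an entry $\gamma_{yx}\notin z\mathcal O$, and put $s=s_{x,y}$. By (7), the matrix of $s$ has exactly one nonzero entry modulo $z\mathcal O$. It is an element $h\in H_0$, in position $(x,y)$. So
$$(\gamma s\gamma)_{yx}\equiv h\gamma_{yx}^2\not\equiv0\pmod{z\mathcal O},$$
which proves (9).

Let $I$ be a nonzero ideal of $R$, and let $T$ be $O_l(I)$ or $O_r(I)$. By Lemma 6.1 and its symmetric version, $T\subseteq K[G]$.

The subgroup $N=A\rtimes\langle t,z\rangle$ is torsion-free of index two. The ideal $IK[G]$ contains a regular element $\beta$. The modules $\beta K[G]\subseteq K[G]$ are both free of rank two over the Noetherian domain $K[N]$, so $\beta K[G]\cap K[N]\ne0$. Multiplying by a power of $z$, we obtain $0\ne\alpha\in I\cap K[N]$.

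Every content is fractional here, because $z$ is central and $G=\langle z\rangle S$. Apply Proposition 3.2, with $C=S$, to $\alpha$ and any nonzero $q\in T$, in the appropriate order. For a fixed $h\in\operatorname{supp}\alpha$, it gives $gh\in S$ or $hg\in S$ for every $g\in\operatorname{supp}q$. In either case $v(g)\ge v(h^{-1})$. So there is a least $n\ge0$ with $z^nT\subseteq R$.

If $n\ge1$, choose $q\in T$ with $\gamma=z^nq\notin zR$. Then
$$\gamma R\gamma\subseteq z^{2n}T\subseteq z^nR\subseteq zR,$$
contrary to (9). Hence $T=R$, and $R$ is a prime maximal order by (R5). This proves Theorem C. ∎
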